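# An explicit formula for the period determinant of an arbitrary polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $h$ be a polynomial in $N\ge2$ complex variables. Integrating polynomial $(N-1)$-forms over a basis of cycles of a generic level set gives a square matrix of Abelian integrals. Glutsyuk computed its determinant when $N=2$ and the highest homogeneous part of $h$ is generic. We compute it, with the constant factor, for every $N$ and every nonconstant $h$, in a class of bases of forms that always exist. If no cycle vanishes at infinity, the constant is expressed through Gamma values and the Grothendieck residue. In general the residue is replaced by duality pairings on the strata of a compactification.

## 1. Introduction. Statement of results

Abelian integrals govern the limit cycles in the infinitesimal Hilbert 16th problem, and the determinant of their matrix enters the estimates of their zeros. For a polynomial in two variables whose highest homogeneous part has no multiple factor, Ilyashenko showed that this determinant is $C\prod(t-a_i)$, where the $a_i$ are the critical values. Glutsyuk evaluated $C$, for monomial forms in [1] and for homogeneous forms in [2].

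In higher dimension, Varchenko [3] gave a formula for special polynomials, up to a constant. Douai and Sabbah (see [4]) studied the related determinant of the integrals $\int h^s\omega$ for tame polynomials, up to a periodic function of $s$. Dimca and Saito [5] treated isolated critical points with vanishing cycles at infinity. The general formula of Saito and Terasoma [6] holds modulo the multiplicative group of the field of definition. To our knowledge, these works do not give the exact constant.

We find the constant first for polynomials without vanishing cycles at infinity (Theorem 1), and then without any hypothesis on the polynomial (Theorem 2).

Let $U=\mathbb C^N$, let $h$ be a nonconstant polynomial on $U$, and put $F_t=\{h=t\}$. For $t$ outside a finite set of atypical values, $H_{N-1}(F_t,\mathbb Z)$ is free of constant rank $b$. We assume $b>0$ and choose a continuous basis $\delta_r(t)$. For a tuple $\omega=(\omega_1,\dots,\omega_b)$ of polynomial $(N-1)$-forms put

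$$I(t)=\Big(\int_{\delta_r(t)}\omega_j\Big)_{j,r},\qquad D(t)=\det I(t).$$

The choice of cycles affects only the sign of $D$, so we compute $D^2$.

Let $\theta$ be a new variable. Put

$$\nabla=\theta d-dh\wedge,\qquad \mathcal G=\Omega^N(U)[\theta^{\pm1}]\big/\nabla\Omega^{N-1}(U)[\theta^{\pm1}],\qquad e_j=[d\omega_j]\in\mathcal G,$$

where the forms are polynomial.

**Definition 1.** The tuple $\omega$ is *adapted*, with weights $\alpha_j\in\mathbb Q$, if

$$[h\,d\omega_j]=\sum_kA_{jk}(\theta)e_k\tag1$$

for polynomials $A_{jk}$ such that the matrix

$$\mathcal N=\lim_{\theta\to+\infty}\big(\theta^{\alpha_k-\alpha_j-1}A_{jk}(\theta)\big)_{j,k}-\operatorname{diag}(\alpha_j)$$

exists and is nilpotent. Its *Gamma factor* $\gamma$ is the determinant of the matrix whose $j$-th row is the $j$-th row of $(1/\Gamma)(1+\alpha_j+\mathcal N)$.

**Remark 1.** Relations (1) come from repeated division by $dh$, since $[dh\wedge\eta]=\theta[d\eta]$. If $\mathcal N$ is triangular, then $\gamma=\prod\Gamma(1+\alpha_j)^{-1}$.

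Suppose first that $h$ has finitely many critical points, of total multiplicity $\mu$. Let $a_1,\dots,a_\mu$ be the critical values, counted with multiplicity. Write $d\omega_j=g_j\,dx_1\wedge\dots\wedge dx_N$ and put

$$\mathcal R_h=\det\Big(\operatorname{Res}\frac{g_jg_k\,dx}{\partial_1h\cdots\partial_Nh}\Big)_{j,k},$$

where $\operatorname{Res}$ is the sum of the Grothendieck residues. For a Morse polynomial the entries are $\sum_p g_j(p)g_k(p)/\operatorname{Hess}h(p)$.

**Theorem 1.** *Let $h$ have finitely many critical points, and let $b=\mu$. There is an adapted tuple with $\gamma\ne0$ whose $g_j$ form a basis of $\mathbb C[x]/(\partial_1h,\dots,\partial_Nh)$. For every adapted tuple whose $g_j$ form such a basis,*

$$D(t)^2=(2\pi)^{N\mu}\,\gamma^2\,\mathcal R_h\prod_{i=1}^\mu(t-a_i)^N.\tag2$$

The hypothesis holds for all tame polynomials [7]. These include every $h=H+(\text{lower terms})$, where $H$ is quasi-homogeneous of degree 1, with positive weights and an isolated critical point. The *spectrum* of such an $H$ is the list of degrees of a quasi-homogeneous basis of $\Omega^N/dH\wedge\Omega^{N-1}$.

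**Corollary 1.** *Let $h=H+(\text{lower terms})$ be as above. Let $d\omega_j$ be any quasi-homogeneous forms whose degrees $\alpha_j$ make up the spectrum of $H$. Then*

$$D(t)^2=\frac{(2\pi)^{N\mu}\,\mathcal R_H}{\prod_j\Gamma(1+\alpha_j)^2}\prod_{i=1}^\mu(t-a_i)^N.\tag3$$

*If $H$ is homogeneous of ordinary degree $n+1$, then $\mu=n^N$, $\alpha_j=(\deg g_j+N)/(n+1)$, and*

$$\mathcal R_H=(-1)^{\lfloor\mu/2\rfloor}\operatorname{Rt}(\partial_1H,\dots,\partial_NH)^{-N(n-1)-1}\prod_{k=0}^{N(n-1)}S_k^2.\tag4$$

Here $\operatorname{Rt}$ is the resultant. To define $S_k$, take the degree $k$ part of the Koszul complex of the $\partial_iH$ and adjoin one generator mapping to each $g_j$ of degree $k$. The subresultant $S_k$ is the determinant of this complex in monomial bases. For $N=2$ and the forms of [1], the $S_k$ with $k\ge n$ are constant multiples of the determinants $\det E_{n,k-n+1}$ of that paper. Identity (4) is essentially due to Macaulay and to D'Andrea and Jeronimo [8].

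**Example 1.** For $h=x^{n+1}+y^{n+1}$ and the forms $x^ly^{m+1}dx$, $0\le l,m<n$, formula (3) gives

$$D(1)=\pm(2\pi)^{n^2}(n!)^n(n+1)^{-n^2}\prod_{l,m}\Gamma\Big(1+\frac{l+m+2}{n+1}\Big)^{-1}.$$

This agrees with formulas (17)–(19) and (39) of [1].

Now let $h$ be arbitrary. Choose a smooth projective compactification of $U$, with simple normal crossing boundary, on which $h$ is a morphism to $\mathbb P^1$. Fix an ample class $\ell$ on it. Let $X$ be the preimage of $\mathbb C$, and $Z=X\setminus U$. Put

$$G=\mathbb H^N\big(X,(\Omega^\bullet(\log Z)[\theta],\nabla)\big),\qquad J=\mathbb H^N\big(X,(\Omega^\bullet(\log Z),-dh\wedge)\big),\qquad V=H^{N-1}(F_t,\mathbb Q).$$

The module $G\subset\mathcal G$ is free of rank $b$ over $\mathbb C[\theta]$, and $G/\theta G=J$. This and the other facts used in the following definitions are justified in Subsections 2.5 and 2.6. Call $\omega$ *logarithmic* if the $e_j$ form a basis of $G$.

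Put $Y_0=X$, and let $Y_k$ be the disjoint union of the $k$-fold intersections of components of $Z$. For $Y=Y_k$, of dimension $n=N-k$, put

$$J^q(Y)=\mathbb H^q\big(Y,(\Omega^\bullet,-dh\wedge)\big),\qquad V^q(Y)=H^q(Y,Y^+;\mathbb Q),$$

where $Y^+=\{|h|\ge R,\ \operatorname{Re}h\ge0\}$ and $R$ is large. Let $\sigma$ be the involution of $J^n(Y)$ and $V^n(Y)$ equal to $(-1)^r$ on $\ell^r\cdot(\text{primitive classes})$.

Classes in $J^n(Y)$ are represented by compactly supported smooth forms killed by $\bar\partial-dh\wedge$. Define the Serre pairing and the Seifert pairing by

$$Q(\xi,\eta)=(2\pi i)^{-n}\sum_p(-1)^p\int_Y\xi^{p,n-p}\wedge(\sigma\eta)^{n-p,p},\qquad L(u,v)=\langle u\cup\tilde v,[Y]\rangle.$$

Here $\tilde v$ is obtained from $\sigma v$ by turning the half-plane counterclockwise through the angle $\pi$.

The spaces $J$ and $V$ are filtered by the number of logarithmic poles. The residue identifies $\operatorname{gr}_kJ$ with the cohomology of the Gysin complex

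$$J^{n-2}(Y_{k+1})\to J^n(Y_k)\to J^{n+2}(Y_{k-1}),\tag5$$

and hence with the orthogonal complement of the image in the kernel. The same holds for $V$. In this way $\operatorname{gr}J$ and $\operatorname{gr}V$ acquire nondegenerate forms $Q$ and $L$. We use the following notation:

- $\Delta$ is the Gram determinant of $Q$ for the volume element $e_1\wedge\dots\wedge e_b$.
- $\Delta_0\in\mathbb Q^*$ is the Gram determinant of $L$ for the volume element of the basis dual to the $\delta_r$.
- $p_k(t)$ is the characteristic polynomial of multiplication by $h$ on $\operatorname{gr}_kJ$, and $m_k=\deg p_k$.

**Theorem 2.** *Every nonconstant polynomial $h$ has an adapted logarithmic tuple with $\gamma\ne0$. For every adapted logarithmic tuple,*

$$D(t)^2=\gamma^2\,\frac{\Delta}{\Delta_0}\prod_{k=0}^N(-1)^{km_k}(2\pi)^{(N+k)m_k}\,p_k(t)^{N-k}.\tag6$$

**Remark 2.** If $\gamma\neq0$, the $\omega_j$ form a basis of the de Rham cohomology of the generic fibre over $\mathbb C(t)$. The period determinant of any other tuple is then $D(t)$ times the determinant of its coordinates in this basis.

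**Remark 3.** In (6), $\Delta$ is an algebraic Gram determinant and $\Delta_0$ is a topological one. Both are computed on a compactification. We do not claim for them a factorization in the coefficients of $h$ like (4).

**Example 2.** The polynomial $h=y+x^2y^2$ has no critical points, but $b=2$. Take $\omega_1=x\,dy$ and $\omega_2=x^2y\,dy$. The weights are $\frac12$ and $1$, and $\mathcal N=0$, so $\gamma^2=4/\pi$.

Put $u=xy$. Then $X$ is $\mathbb P^1_u\times\mathbb C_t$ blown up at the origin. The divisor $Z$ consists of $\{u=\infty\}$ and the strict transform of $\{t=u^2\}$. The space $\operatorname{gr}_0J$ is spanned by $e_2$, the class of the exceptional curve; there $Q=1$ and $L=-1$. The space $\operatorname{gr}_1J$ is spanned by the residue $\pm du$ of $e_1$; there $Q=\frac12$ and $L=1$. Thus

$$D^2=\frac4\pi\cdot\Big(-\frac12\Big)\cdot\big(-(2\pi)^5t^3\big)=64\pi^4t^3.$$

Directly, $F_t=\{u\ne\pm\sqrt t\}$, and the rows of $I$ are $2\pi i(\sqrt t,-\sqrt t)$ and $2\pi i(t,t)$. This gives the same value.

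## 2. Calculation of the determinant. Proofs of Theorems 1 and 2

### 2.1. Scheme of the proof

Following Pham [9], we pass to exponential integrals. Fix a large $t_0>0$. Let $\Lambda_r$ be the union of a compact chain bounded by $\delta_r(t_0)$ and of a semialgebraic tube swept out by $\delta_r(t)$, $t\ge t_0$. For $\theta>0$ put

$$E(\theta)=\Big(\int_{\Lambda_r}e^{-h/\theta}d\omega_j\Big)_{j,r}.$$

More generally, each $u\in\mathcal G$ has a row of periods $E_u$. The operator $T=\theta^2\partial_\theta+h$ acts on $\mathcal G$, and $E_{Tu}=\theta^2E_u'$. For an adapted tuple, therefore, $\theta^2E'=AE$.

Write $A=A_0+A_1\theta+\cdots$. Let $\Pi_a$ be the spectral projector of $A_0$ for the eigenvalue $a$, and put $\rho_a=\operatorname{tr}(\Pi_aA_1)$. A change of basis over $\mathbb C[[\theta]]$ conjugates $A$ modulo $\theta^2$. After a constant conjugation, this adds a commutator with $A_0$ to $A_1$, which does not change $\rho_a$. So the $\rho_a$ are invariants of a free module with the operator $T$. They are additive for block triangular matrices.

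**Lemma 1.** *For an adapted tuple there is a constant $c$ such that, with $\rho=\sum\alpha_j=\sum\rho_a$,*

$$\det E(\theta)=c\,\theta^{\rho}e^{-\operatorname{tr}A_0/\theta},\qquad D(t)=c\,\gamma\prod_a(t-a)^{\rho_a}.$$

This extends Okubo's determinant formula [10] for systems $(t-A_0)y'=By$. The use of a large auxiliary exponent in its proof comes from that theory.

**Lemma 2.** *For the tuples in (2), $c^2=(2\pi)^{N\mu}\mathcal R_h$, and $2\rho_a/N$ is the multiplicity of $a$ among the $a_i$.*

**Lemma 3.** *For the tuples in (6),*

$$c^2=\frac\Delta{\Delta_0}\prod_k(-1)^{km_k}(2\pi)^{(N+k)m_k},\qquad 2\rho_a=\sum_k(N-k)\operatorname{ord}_ap_k.$$

**Lemma 4.** *The tuples with $\gamma\ne0$ announced in Theorems 1 and 2 exist.*

The four lemmas imply both theorems. They are proved in Subsections 2.2, 2.4, 2.6 and 2.7 respectively. Only the last two use Hodge theory.

### 2.2. From exponential to Abelian integrals. Proof of Lemma 1

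By Definition 1, $\operatorname{tr}A=\operatorname{tr}A_0+\rho\theta$. This gives the formula for $\det E$.

The matrix $W=\operatorname{diag}(\theta^{-\alpha_j})E$ satisfies $\theta W'=(\mathcal N+B)W$, where $B$ is a finite sum of negative rational powers of $\theta$. Since $\mathcal N$ is nilpotent, there are no resonances at infinity. Hence

$$E=\operatorname{diag}(\theta^{\alpha_j})\,(1+\text{negative powers of }\theta)\,\theta^{\mathcal N}C,\qquad \det C=c.\tag7$$

*Step 1: the Borel transform.* For a polynomial $v$, with derivative $\partial v$, put

$$\mathcal B\big(\theta^\beta v(\log\theta)\big)=t^\beta\,\big((1/\Gamma)(1+\beta+\partial)\,v\big)(\log t).$$

Extend $\mathcal B$ termwise to formal series in descending powers. Then

$$\partial_t\mathcal B(\theta f)=\mathcal Bf,\qquad t\,\mathcal Bf=\mathcal B(\theta^2f'+\theta f),\tag8$$

and $\mathcal B$ kills $\theta^{-1},\theta^{-2},\dots$

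We claim that $I=\mathcal BE$. By regularity of the Gauss–Manin connection [11], $I$ has a convergent expansion at infinity in terms $t^\beta\log^lt$. Since $\theta[d\omega_j]=[dh\wedge\omega_j]$, Fubini's theorem gives

$$E=\theta^{-1}\int_{t_0}^\infty e^{-t/\theta}I(t)\,dt+\theta^{-1}\cdot(\text{an entire function of }1/\theta).$$

The last term is killed by $\mathcal B$. If $\beta$ is not a negative integer, then

$$\theta^{-1}\int_{t_0}^\infty e^{-t/\theta}t^\beta dt=\Gamma(1+\beta)\theta^\beta-\sum_{k\ge0}\frac{(-1)^kt_0^{\beta+k+1}}{k!\,(\beta+k+1)}\,\theta^{-k-1},$$

and $\mathcal B$ sends this to $t^\beta$. Negative integers and logarithms are handled by taking limits and derivatives in $\beta$. A remainder $O(t^{-M})$ contributes negative integer powers of $\theta$ and $O(\theta^{1-M})$. This proves the claim.

If $c=0$, the columns of $E$, and hence those of $I$, are dependent over $\mathbb C$. The lemma then holds. Assume from now on that $c\ne0$.

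*Step 2: a difference equation.* Put $I_s=\mathcal B(\theta^sE)$. By (7),

$$\det I_s=t^{\rho+bs}\big(c\gamma(s)+\text{lower terms}\big),\tag9$$

where $\gamma(s)$ is defined like $\gamma$, with $1+s$ in place of $1$. All coefficients in the bracket are entire in $s$. By Stirling's formula, $\gamma(s)\prod\Gamma(1+s+\alpha_j)\to1$ as $s\to+\infty$. So $\det I_s\ne0$ for large $s$.

Put $T_s=T+(s+1)\theta$. By (8), $t\,\mathcal B(\theta^sE_u)=\mathcal B(\theta^sE_{T_su})$.

Give $\theta^le_j$ the weight $l+\alpha_j$. The operator $T_s$ raises weights by at most one. Consider the finite-dimensional span of the $\theta^le_j$, $l\ge0$, of weight at most $1+\max\alpha_j$. For the same pairs $(l,j)$, the elements $(T_s/s)^le_j$ lie in this span and equal $\theta^le_j+O(1/s)$. So they form a basis for large $s$. Expanding $\theta e_j$ in this basis gives

$$I_{s+1}=M_s(t)I_s,$$

where $M_s$ is a polynomial matrix in $t$, and $M_s(t)=O(1/s)$ for fixed $t$.

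The identity $tI_s=(s+1)I_{s+1}+\sum_lA_lI_{s+l}$ now yields

$$t-A_0=\big(s+1+A_1+A_2M_{s+1}+A_3M_{s+2}M_{s+1}+\cdots\big)M_s.\tag{10}$$

Thus $\det M_s$ divides $\chi(t)=\det(t-A_0)$. It has degree $b$ by (9), so it is a constant multiple of $\chi$.

*Step 3: the logarithmic derivative.* Let $r_s$ be the logarithmic derivative of $\det I_s$ in $t$. By Step 2, $r_{s+1}-r_s=\chi'/\chi$. On the other hand $\partial_tI_{s+1}=I_s$, so (10) gives

$$r_{s+1}=\operatorname{tr}M_s^{-1}=(s+1)\frac{\chi'}\chi+r+O(1/s),\qquad r=\operatorname{tr}\big((t-A_0)^{-1}A_1\big).$$

The difference $r_s-s\chi'/\chi$ is periodic in $s$ and tends to $r$, so it equals $r$. Hence

$$\partial_t\det I_s=(s\chi'/\chi+r)\det I_s$$

for large $s$. By analyticity of the coefficients, this holds for all $s$.

For a large integer $s$, the classes $\theta^se_j$ are represented by polynomial forms independent of $\theta$. By Step 1, $\det I_s$ is then a nonzero determinant of Abelian integrals. It has moderate growth at every point [11], so $r$ has only simple poles. Therefore $r=\sum\rho_a/(t-a)$.

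Taking $s=0$ and comparing leading coefficients by (9) proves Lemma 1. ∎

### 2.3. Quasi-homogeneous highest parts. Proof of Corollary 1

**Proposition 1.** *Let $h=H+(\text{lower terms})$ be as in Corollary 1, and let the $d\omega_j$ form a quasi-homogeneous basis modulo $dH$. Then $\omega$ is adapted, its weights are the degrees, $\mathcal N=0$, and $\mathcal R_h=\mathcal R_H$.*

*Proof.* A quasi-homogeneous $N$-form of degree $\beta$ is a combination of the $d\omega_j$ plus $dH\wedge\eta$, with $\deg\eta=\beta-1$. The class of $dH\wedge\eta$ is $\theta[d\eta]$ plus the class of a form of degree less than $\beta$. By induction, a form of degree at most $\beta$ has class $\sum P_j(\theta)e_j$ with $\deg P_j+\alpha_j\le\beta$.

Let $\iota$ be contraction with the Euler field. Then $H\,d\omega_j=dH\wedge\iota d\omega_j$ and $d\iota d\omega_j=\alpha_jd\omega_j$. So $[h\,d\omega_j]$ equals $\alpha_j\theta e_j$ plus terms of weight less than $\alpha_j+1$. This gives $\mathcal N=0$.

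Let $w$ be the weights of the variables, and put $h_\varepsilon(x)=\varepsilon h(\varepsilon^{-w}x)$. By symmetry of the spectrum,

$$\mathcal R_{h_\varepsilon}=\varepsilon^{2\sum\alpha_j-N\mu}\mathcal R_h=\mathcal R_h.$$

Letting $\varepsilon\to0$ gives $\mathcal R_H=\mathcal R_h$. ∎

Theorem 1 now gives (3) when the forms are a basis. Both sides are polynomial in the forms, so (3) holds in general.

To prove (4), replace the $\partial_iH$ by arbitrary forms $f_i$ of degree $n$ with nonzero resultant. The ratio $\mathcal R/\prod S_k^2$ does not depend on the homogeneous basis $g_j$. It is a regular nonvanishing function on the complement of the irreducible resultant hypersurface. So it is a constant times a power of $\operatorname{Rt}$.

Take $f_i=\lambda_ix_i^n$ and the monomial basis. Then

$$\operatorname{Rt}=\prod\lambda_i^{n^{N-1}},\qquad \mathcal R=(-1)^{\lfloor\mu/2\rfloor}\operatorname{Rt}^{-n}.$$

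The Koszul complex splits according to monomials $x^a$. A summand has determinant $\pm\lambda_i$ if $i$ is the only index with $a_i\ge n$, and $\pm1$ otherwise. For each $i$ there are $n^{N-1}(N-1)(n-1)/2$ monomials of the first kind in degrees up to $N(n-1)$. Thus $\prod S_k^2=\operatorname{Rt}^{(N-1)(n-1)}$, and (4) follows. ∎

### 2.4. Stationary phase. Proof of Lemma 2

At each critical point $p$, take chains in a Milnor ball whose boundaries form a basis of the homology of the Milnor fibre. Continue them to $+\infty$ along a distinguished system of paths on which $\operatorname{Re}t$ increases.

These chains form a basis of $H_N(U,F_t)=H_{N-1}(F_t)$. Indeed, this group is the sum of the groups $H_N(h^{-1}(K_a),F_{a+\varepsilon})$ over small discs $K_a$ around the atypical values. The local groups are direct summands of these, as one sees by collapsing the complement of the Milnor balls. Since $b=\mu$, they generate everything.

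Let $\widehat G_p$ be the quotient $\Omega_p^N[[\theta]]/\nabla\Omega_p^{N-1}[[\theta]]$ of germs at $p$. By exactness of the Koszul complex, it is free over $\mathbb C[[\theta]]$ of rank the Milnor number $\mu_p$. Choose a basis of it. Let $E_p$ be the matrix of local exponential integrals of this basis, and $\mathcal R_p$ its residue Gram determinant.

The $e_j$ form a basis of $\bigoplus\widehat G_p$. As $\theta\to+0$, we therefore have an equality of asymptotic expansions $E=R(\theta)\operatorname{diag}(E_p)$, with $R(0)$ invertible. Also $\mathcal R_h=\det R(0)^2\prod\mathcal R_p$.

It suffices to prove that

$$(\det E_p)^2\sim(2\pi\theta)^{N\mu_p}e^{-2\mu_ph(p)/\theta}\,\mathcal R_p.\tag{11}$$

Indeed, the product of the relations (11) gives $c^2$. The differential equation for $\det E_p$ shows that $\widehat G_p$ contributes $N\mu_p/2$ to $\rho_{h(p)}$.

Relation (11) is known [9], [12]. We give a proof in order to fix the constant.

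At a Morse point, (11) is the stationary phase formula. So (2) holds for Morse polynomials with $b=\mu$.

Next let $f=P+(\text{lower terms})$, where $P$ is homogeneous with an isolated critical point. Use the tuple of Proposition 1. When the lower terms vary, the smooth level sets form a locally trivial family, because they are transversal to the hyperplane at infinity. Both sides of (2) are thus continuous, and (2) extends from Morse polynomials to $f$. By Lemma 1, the product of the relations (11) over all critical points of $f$ is true.

Finally, let $p$ be any isolated critical point, placed at the origin. Let $f$ be the $k$-jet of $h$ at $p$, with $k>\mu_p$, plus a generic form $P$ of degree $k+1$. By Tougeron's finite determinacy theorem, the germs of $f$ and $h$ differ by a change of coordinates, and this does not affect (11). The other critical points of $f$ are Morse by Sard's theorem, since $P\mapsto dP(x)$ is surjective for $x\ne0$. Dividing the product for $f$ by the relations at these points gives (11) at $p$. ∎

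### 2.5. Results from Hodge theory

Let $Y=Y_k$ and $n=N-k$, and put $G^q(Y)=\mathbb H^q(Y,(\Omega^\bullet[\theta],\nabla))$. For a cochain $\xi$ with components $\xi^p$ of holomorphic degree $p$, put

$$\phi(\xi)=e^{-h/\theta}\sum_p\theta^{n-p}\xi^p,\qquad T\xi=\theta^2\partial_\theta\xi+h\xi+\theta\sum_p(n-p)\xi^p.$$

Use the same formulas, with $n=N$, for logarithmic forms on $X$. The map $\phi$ takes cocycles to closed forms, and takes $T$ to $\theta^2\partial_\theta$.

The following proposition collects known results.

**Proposition 2.**

*(a) The modules $G$ and $G^q(Y)$ are free of finite rank, with reductions $J$ and $J^q(Y)$ modulo $\theta$. Also $G[\theta^{-1}]=\mathcal G$. For $\theta\neq0$, the map $\phi$ identifies their fibres with $V\otimes\mathbb C$ and $V^q(Y)\otimes\mathbb C$, the half-plane being turned through $\arg\theta$. The connection is regular at $\theta=\infty$, with quasi-unipotent monodromy.*

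*(b) The description (5) of $\operatorname{gr}_k$ holds compatibly for $G$, $J$ and $V$. On forms, the topological residue is $(2\pi i)^k$ times the Poincaré residue.*

*(c) The hard Lefschetz theorem holds for $G^\bullet(Y)$, $J^\bullet(Y)$ and $V^\bullet(Y)$. The module $G^n(Y)$ is a direct sum of three $T$-stable submodules: the Gysin image, a complement $G_k$ of the image in the kernel, and a complement of the kernel. Under $\phi$ this corresponds to a rational $L$-orthogonal decomposition of $V^n(Y)$.*

*(d) Extend $G$ over $\theta=\infty$ by the classes whose periods are $O(\theta^N\log^l\theta)$ for some $l$. The resulting bundle on $\mathbb P^1$ is a sum of line bundles of degrees between $0$ and $N$.*

Here is how these statements follow from the literature. For a mixed Hodge module $M$ on the line, with Rees module $R_FM=\bigoplus F_pM\,\theta^p$, put

$$G(M)=R_FM/(\theta\partial_t-1)R_FM,\qquad J(M)=G(M)/\theta G(M).$$

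Let $V(M)$ be the degree zero hypercohomology of its perverse sheaf relative to a distant half-plane. These three functors are exact, and they are related as in (a) by the Fourier transform [4], [13], [14]. By strictness of direct images, they take $\mathcal H^{q-n}h_*\mathbb Q_Y[n]$ and $\mathcal H^0h_*\mathbb Q_U[N]$ to the objects above. This gives (a).

Part (b) is the degeneration at $E_2$ of the weight spectral sequence [16, 2.15].

By [15, Theorem 5.3.1], relative hard Lefschetz holds. Moreover, the Poincaré pairing twisted by $\sigma$ is, up to an overall sign, a polarization of $\mathcal H^0h_*\mathbb Q_Y[n]$. Every Hodge submodule of a polarized Hodge module has an orthogonal complement. Apply this to the Gysin image and kernel. The functor $V$ takes the Poincaré pairing to the cup product for opposite half-planes, which gives (c).

The bundle in (d) is the Kontsevich bundle $\mathcal K^N(0)$. Its splitting type and its residue at $\theta=\infty$ are described in [17, Subsection 1.3].

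### 2.6. Duality. Proof of Lemma 3

Let $\bar Y$ be the closure of $Y$ in the compactification, and let $P$ be the pole divisor of $h$ on $\bar Y$. Consider the complexes

$$\mathcal C_m^p=\Omega^p_{\bar Y}(\log P_{\rm red})\big((p-m)P\big)[\theta]$$

with differential $\nabla$. On $\mathcal C_{m-1}/\mathcal C_m$ the differential reduces to $-dh\wedge$. This quotient is acyclic, because $dh/h$ is a nonvanishing logarithmic form near $P$. So every $\mathcal C_m$ computes $G^\bullet(Y)$.

Take $m>n$. Classes in $G^n(Y)$ then have Dolbeault representatives that are smooth on $\bar Y$ and polynomial in $\theta$. By Stokes' theorem,

$$K(\xi,\eta)=(2\pi i)^{-n}\sum_p(-1)^p\int_{\bar Y}\xi(\theta)^{p,n-p}\wedge(\sigma\eta)(-\theta)^{n-p,p}$$

is a well-defined pairing with values in $\mathbb C[\theta]$.

At $\theta=0$ the complex is exact near $P$, so the representatives can be given compact support. Thus $K(0)=Q$, and this form is nondegenerate by Serre duality.

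For $\theta\ne0$, the quantity $(2\pi i\theta)^nK(\xi,\eta)$ is the integral of $\phi(\xi)(\theta)\wedge\phi(\sigma\eta)(-\theta)$. This is the de Rham duality pairing, which equals the cup product of the corresponding topological classes [18]. By Poincaré–Lefschetz duality, $K$ is nondegenerate for $\theta\ne0$ as well. Also, the decomposition in Proposition 2(c) is $K$-orthogonal. Hence the restriction of $K$ to $G_k$ has a polynomial determinant without zeros, that is, a nonzero constant determinant.

Choose a basis of $G_k$ and a rational basis of the corresponding summand of $V^n(Y)$. Let $E_k$ be the period matrix and $A^{(k)}$ the matrix of $T$. Let $K_k$, $Q_k$, $L_k$ be the matrices of the pairings. The comparison just made reads

$$E_k(\theta)\,L_k\,E_k(e^{\pi i}\theta)^{\top}=(2\pi i\theta)^nK_k(\theta).\tag{12}$$

Differentiating (12) gives

$$A^{(k)}(\theta)K_k-K_kA^{(k)}(-\theta)^\top=n\theta K_k+\theta^2K_k'.$$

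Modulo $\theta^2$, the matrix $A^{(k)}$ is therefore conjugate to the transpose of $A^{(k)}_0+\theta(n-A^{(k)}_1)$. It follows that

$$2\rho_a(G_k)=n\operatorname{ord}_ap_k.$$

By regularity at infinity,

$$\det E_k=c_k\,\theta^{nm_k/2}\exp\big(-\operatorname{tr}A_0^{(k)}/\theta\big)$$

for a constant $c_k$. Taking determinants in (12) and using $\det K_k=\det Q_k$, we obtain

$$c_k^2\det L_k=(2\pi)^{nm_k}\det Q_k.$$

Lift the chosen bases to $G$ and $V$. Normalize them so that their exterior products are the volume elements used to define $\Delta$ and $\Delta_0$. By Proposition 2(b), the period matrix of $G$ becomes block triangular, with diagonal blocks $(2\pi i)^kE_k$. So

$$c=\prod_k(2\pi i)^{km_k}c_k,\qquad \rho_a=\sum_k\rho_a(G_k).$$

Since $\Delta=\prod\det Q_k$ and $\Delta_0=\prod\det L_k$, this proves Lemma 3. ∎

### 2.7. Existence of adapted tuples. Proof of Lemma 4

By Proposition 2(a), the period row of a nonzero $u\in G$ has a leading term $\theta^\beta v(\log\theta)$ at infinity. Here $v$ is a row of polynomials, and the exponents $\beta$ have a common denominator. They are bounded below, because the inverse of the period matrix of a basis of $G$ has polynomial growth.

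The leading terms thus span a graded torsion-free $\mathbb C[\theta]$-module $\bar G$ with degrees bounded below. Such a module is free. Lift a homogeneous basis $\theta^{\alpha_j}v_j$ of it to elements $e_j\in G$.

Subtracting leading terms repeatedly, we write any $u\in G$ of order $\beta$ uniquely as $\sum P_je_j$, with $\deg P_j+\alpha_j\le\beta$. So the $e_j$ form a basis of $G$. The relation $\theta[d\eta]=[dh\wedge\eta]$ lowers the degree in $\theta$, so each $e_j$ has the form $[d\omega_j]$.

The operator $T$ raises the order by at most one. This gives (1) and the existence of $\mathcal N$. Comparing leading terms gives $\partial v_j=\sum_k\mathcal N_{jk}v_k$, where $\mathcal N_{jk}=0$ unless $\alpha_j-\alpha_k\in\mathbb Z$. Within each class of weights modulo $\mathbb Z$, the $v_j$ are linearly independent over $\mathbb C$. So $\mathcal N$ represents differentiation on spaces of polynomials, and it is nilpotent. The tuple is adapted and logarithmic.

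It remains to arrange that $\gamma\ne0$. The bundle in Proposition 2(d) is $\bigoplus\mathcal O(\lfloor N-\alpha_j\rfloor)$, so every $\alpha_j>-1$. Consequently $\mathcal B$ is injective on $\bar G$. By (8), $\mathcal B\bar G$ is a graded torsion-free $\mathbb C[t]$-module with the same dimension as $\bar G$ in each degree. It is therefore free, with generators of degrees $\alpha_j$.

Consider tuples of elements of $\bar G$ of degrees $\alpha_j$. Being a $\mathbb C[\theta]$-basis of $\bar G$ is a nonempty Zariski open condition on such tuples. So is having as Borel transform a $\mathbb C[t]$-basis of $\mathcal B\bar G$. Choose the $\theta^{\alpha_j}v_j$ satisfying both conditions. Then the rows

$$(1/\Gamma)(1+\alpha_j+\partial)\,v_j=\sum_k\big[(1/\Gamma)(1+\alpha_j+\mathcal N)\big]_{jk}\,v_k$$

are linearly independent within each class modulo $\mathbb Z$. This means that $\gamma\ne0$.

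Finally, assume the hypotheses of Theorem 1. The cohomology sheaves of $(\Omega^\bullet(\log Z),dh\wedge)$ are supported on $Z$ and at the finitely many critical points in $U$. These points contribute the direct summand $\Omega^N(U)/dh\wedge\Omega^{N-1}(U)$ of $J$. Its dimension is $\mu=b$, so it is all of $J$. Hence the $g_j$ of the tuple just constructed form a basis of the Jacobian algebra.

This proves Lemma 4, and with it Theorems 1 and 2. ∎
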